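\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sat}{sat}
\renewcommand{\epsilon}{\varepsilon}

\title{Sampling Slices without Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    A decision forest of depth $d$ computes each of its output bits with at most $d$ adaptive queries
    to a shared string of random bits. Filmus, Leigh, Riazanov and Sokolov used the robust sunflower
    lemma to show that such a forest needs depth $\Omega(\log(n/k)/\log\log(n/k))$ to approximate
    $\bm{U}^n_k$, the uniform distribution over $n$-bit strings of Hamming weight $k$. We prove all
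    parts of their theorem by one short argument: split the input bits into two sets, apply the AM--GM
    inequality, and average over the splits. The argument also removes the $\log\log$ factor. It shows
    that up to depth $\frac16\log(n/k)$, the statistical distance from $\bm{U}^n_k$ is at least
    $1-(k/n)^{k/4}$.
\end{abstract}

\section{Introduction}

In a sampling problem, a circuit receives uniformly random bits and has to produce an output that is
statistically close to a prescribed distribution. Viola~\cite{Vio12} began the systematic study of
lower bounds for such problems, and symmetric distributions have been a test case ever since. The
basic one is $\bm{U}^n_k$, the uniform distribution over the \emph{$k$-slice}
$\{x\in\{0,1\}^n \mid |x|=k\}$. More generally, $\bm{U}^n_S$ is uniform over the strings whose Hamming
weight belongs to $S$.

Lower bounds for slices of linear weight appear in~\cite{Vio12,Vio23,KOW24}. Sublinear weights are the
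subject of the main theorem of Filmus, Leigh, Riazanov and Sokolov~\cite{FLRS23}, which Kane, Ostuni
and Wu~\cite{KOW25} later drew on in classifying the distributions $\bm{U}^n_S$ that can be sampled in
$\mathbf{NC}^0$. In this paper we give an elementary, self-contained proof of that theorem.

\subsection{Sampling Slices}

A distribution is sampled with \emph{decision depth} $d$ if it is the output of $n$ decision trees of
depth at most $d$, one for each bit, run on a common uniformly random input. Depth $O(\log n)$ suffices
to sample any slice with inverse-polynomial error~\cite{Vio12,Czu15}. The lower bound
of~\cite{FLRS23} is the following. As in that paper, it is an asymptotic statement about
$1\le k=o(n)$.\footnote{Our proof only needs $k\le n/4$ and $n$ large in terms of $\epsilon$. Some such
restriction on $k$ is necessary, since $\log\log(n/k)$ tends to $0$ as $k/n$ approaches $1/2$.}

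\begin{theorem}[{\cite[Theorem~1.2]{FLRS23}}]
    \label{thm:main}
    Let $\bm{X}$ be sampled with decision depth $d$, and let $\eta$ be its statistical distance from
    $\bm{U}^n_k$.
    \begin{enumerate}
        \item \label{item:sublinear} For each $\epsilon>0$ there is $\tau>0$ such that
            $\eta\ge 1-\epsilon$ whenever $d\le\tau\log(n/k)/\log\log(n/k)$.
        \item \label{item:subpoly} There is $\tau>0$ such that for each $\epsilon\in(0,1)$, we have
            $\eta\ge 1-n^{-\Omega(k)}$ in both of these cases:
            \begin{itemize}
                \item $\log n\le k\le 2^{\log^{1-\epsilon}n}$ and $d\le\tau\log^{\epsilon}n$;
                \item $1\le k<\log n$ and $d\le\tau\log^{\epsilon}n/\log\log n$.
            \end{itemize}
    \end{enumerate}
    Item~\ref{item:sublinear} remains true with $\bm{U}^n_S$ in place of $\bm{U}^n_k$ if $\max S=k$ or
    $\min S=n-k$.
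\end{theorem}

All three assertions are special cases of a single bound, which does not even require the target to be
symmetric.

\begin{restatable}{theorem}{SparseThm}
    \label{thm:sparse}
    Let $1\le k\le n$, and let $\bm{D}$ be uniform over a non-empty set $D$ of $n$-bit strings of
    Hamming weight at most $k$. If $\bm{X}$ is sampled with decision depth $d$, then
    \[
        \Delta(\bm{X},\bm{D})\ge 1-\sqrt{8^{dk}/|D|}.
    \]
    In particular, if $D$ contains the $k$-slice and $d\le\frac16\log(n/k)$, then
    $\Delta(\bm{X},\bm{D})\ge 1-(k/n)^{k/4}$.
\end{restatable}

For $k\le n^{1-\Omega(1)}$ this gives a depth lower bound of $\Omega(\log n)$, which matches the upper
bound. Such a bound was posed as an open problem in~\cite{FLRS23}.

\subsubsection{Technique for Proving \texorpdfstring{Theorem~\ref{thm:sparse}}{Theorem 1.2}}

The square roots of the probabilities of $\bm{D}$ add up to $\sqrt{|D|}$. We show that for $\bm{X}$,
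the same sum over $D$ is only $2^{O(dk)}$. There are two steps.

\emph{Hiding input bits.} Describe an outcome of the forest by the set of accepting paths that the
input follows. If the output has weight at most $k$, these paths read at most $dk$ input bits. Now
reveal only a random set $R$ of the input bits, and record the accepting paths that can be traced
inside $R$. This defines a second probability distribution over sets of paths.

\emph{Splitting.} Take an outcome of probability $p$, and fix the bits on its paths. For the outcome to
occur, no further accepting path may show up inside $R$, and none may show up inside the complement of
$R$. These two events are independent, so one of them has probability at least $\sqrt p$. Consequently
the second distribution gives the outcome probability at least $2^{-O(dk)}\sqrt p$. Since
probabilities add up to $1$, the bound follows.

\paragraph{Earlier arguments.}
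The proof in~\cite{FLRS23} handles $k=1$ by making the terms monotone, finding a robust sunflower among
them~\cite{ALWZ21,Rao20,BCW21}, and applying the FKG inequality. It then runs a more general version of
this argument on a marginal for Item~\ref{item:sublinear}, uses a reduction to $k=1$ for
Item~\ref{item:subpoly}, and treats unions of slices by a binomial estimate. We retain its view of
decision trees as collections of terms, and the idea, present in its reduction, that $dk$ input bits
witness $k$ ones. The other steps are not needed.

The closest precedent for our key inequality, Lemma~\ref{lem:roots}, is the work of Lovett, Wu and
Zhang on compressing decision lists. Let $p_i$ be the probability that rule $i$ is the first satisfied
rule of a width-$w$ decision list. Their estimates~\cite[Section~2]{LWZ20}, with $\beta=1/3$, give
$\sum_i\sqrt{p_i}\le 12^w$. Applying this to conjunctions of sets of terms, listed from larger sets to
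smaller ones (as in, e.g., \cite{FM26}), yields Lemma~\ref{lem:roots} with a worse constant. So the form
of the inequality, and the idea of comparing with probabilities under a random restriction, are already
in~\cite{LWZ20}, though we have not seen them applied to sampling slices. The proof there combines an
encoding argument with hypercontractivity, and splitting replaces both. Splitting is at heart the
two-dimensional Loomis--Whitney inequality~\cite{LW49}: a set lies in the product of its two
projections. Random partitions of the ground set are also familiar from sunflower
arguments~\cite{ALWZ21,FLRS23}.

\subsection{Further Research}

Our argument does not settle the following questions.
\begin{itemize}
    \item For $k=o(n)$ with $k=n^{1-o(1)}$, where between $\log(n/k)$ and $\log n$ does the optimal
        depth lie?
    \item Is there a comparably short proof of a super-constant lower bound for $k=n/2$? In this case
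        Theorem~\ref{thm:sparse} is vacuous already for $d=1$.
\end{itemize}

\section{Notation and Tools}

Logarithms are to base $2$, and random variables are set in boldface. We write $\bm{Y}\sim\{0,1\}^m$
for a uniformly random string, $y_R$ for the restriction of a string $y$ to the coordinates in $R$, and
$|x|$ for the Hamming weight of $x$. The number $m$ of input bits is arbitrary.

A \emph{term} is a conjunction, possibly empty, of literals on distinct variables. For a set $I$ of
terms, $V(I)\subseteq[m]$ is the set of variables that occur in them. We may assume that no path in a
decision tree queries a variable twice, so that every root-to-leaf path is a term.

The \emph{statistical distance} is
$\Delta(\bm{X},\bm{Z})=\frac12\sum_x\bigl|\Pr[\bm{X}=x]-\Pr[\bm{Z}=x]\bigr|$. Since
$\frac12(a+b-|a-b|)=\min(a,b)\le\sqrt{ab}$ for $a,b\ge0$, it obeys the standard bound
\begin{equation}
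    \label{eq:overlap}
    1-\Delta(\bm{X},\bm{Z})\le\sum_x\sqrt{\Pr[\bm{X}=x]\Pr[\bm{Z}=x]}.
\end{equation}

\section{Sampling Uniform Hamming Weight \texorpdfstring{$k$}{k} Distributions}

The goal of this section is the bound announced in the introduction.

\SparseThm*

Its proof occupies Section~\ref{sec:proof}. Sections~\ref{sec:subpoly}--\ref{sec:unions} obtain the
three parts of Theorem~\ref{thm:main} by substituting parameters.

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:sparse}}{Theorem 1.2}}
\label{sec:proof}

We begin with an inequality that holds for any collection of terms.

\begin{lemma}
    \label{lem:roots}
    Let $\mathcal{T}$ be a set of terms and let $\bm{Y}\sim\{0,1\}^m$. For $I\subseteq\mathcal{T}$, let
    $p(I)$ be the probability that $\bm{Y}$ satisfies all terms in $I$ and no other term in
    $\mathcal{T}$. Then for every $w\ge0$,
    \[
        \sum_{I\colon|V(I)|\le w}\sqrt{p(I)}\le 8^{w/2}.
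    \]
\end{lemma}

\begin{proof}
    For $R\subseteq[m]$, let $\sat_R(y)$ be the set of terms in $\mathcal{T}$ that are satisfied by $y$
    and have all their variables in $R$. This set depends only on $y_R$. Put
    $p_R(I)=\Pr[\sat_R(\bm{Y})=I]$, so that $p_{[m]}=p$ and $\sum_I p_R(I)=1$ for every $R$.

    Fix $I$ with $p(I)>0$ and $|V(I)|\le w$. Write $V=V(I)$, and let $\alpha\in\{0,1\}^V$ be the unique
    assignment satisfying all terms in $I$. For $R\supseteq V$, let $R^*=V\cup([m]\setminus R)$, and
    consider the two events
    \[
        \sat_R(\bm{Y})=I\qquad\text{and}\qquad\sat_{R^*}(\bm{Y})=I.
    \]
    Both occur whenever $\sat_{[m]}(\bm{Y})=I$, because $R$ and $R^*$ contain $V$. Each of them implies
    $\bm{Y}_V=\alpha$. Conditioned on $\bm{Y}_V=\alpha$ they are independent, because $R\cap R^*=V$.
    Therefore
    \[
        p(I)\le\Pr[\bm{Y}_V=\alpha]\cdot\frac{p_R(I)}{\Pr[\bm{Y}_V=\alpha]}\cdot
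        \frac{p_{R^*}(I)}{\Pr[\bm{Y}_V=\alpha]}\le 2^{w}\,p_R(I)\,p_{R^*}(I),
    \]
    and by the AM--GM inequality,
    \[
        \sqrt{p(I)}\le 2^{w/2}\cdot\frac{p_R(I)+p_{R^*}(I)}{2}.
    \]
    There are at least $2^{m-w}$ sets $R\supseteq V$, and the involution $R\mapsto R^*$ permutes them.
    Summing over these sets gives
    \[
        2^{m-w}\sqrt{p(I)}\le 2^{w/2}\sum_{R\supseteq V}p_R(I)\le 2^{w/2}\sum_{R\subseteq[m]}p_R(I).
    \]
    Finally, sum over $I$. The right-hand sides add up to at most $2^{w/2}\cdot2^m$, and the lemma
    follows on dividing by $2^{m-w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
    Let $\mathcal{T}$ consist of the paths that end in a leaf labeled $1$, taken over all $n$ trees. An
    input follows exactly one path in each tree. Hence the set $I\subseteq\mathcal{T}$ of terms that it
    satisfies determines the output $x$, and $|I|\le|x|$.

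    For $x\in D$, let $\mathcal{I}_x$ be the family of sets $I$ arising from inputs with output $x$.
    These families are disjoint, their members satisfy $|V(I)|\le dk$, and
    $\Pr[\bm{X}=x]=\sum_{I\in\mathcal{I}_x}p(I)$. By~\eqref{eq:overlap}, the inequality
    $\sqrt{a+b}\le\sqrt a+\sqrt b$, and Lemma~\ref{lem:roots},
    \[
        1-\Delta(\bm{X},\bm{D})
        \le\sum_{x\in D}\sqrt{\frac{\Pr[\bm{X}=x]}{|D|}}
        \le\frac{1}{\sqrt{|D|}}\sum_{x\in D}\sum_{I\in\mathcal{I}_x}\sqrt{p(I)}
        \le\sqrt{\frac{8^{dk}}{|D|}}.
    \]
    For the second assertion, use $|D|\ge\binom nk\ge(n/k)^k$ and $8^{dk}\le(n/k)^{k/2}$.
\end{proof}

\begin{remark}
    The intermediate results of~\cite{FLRS23} allow each output bit to be a width-$d$ DNF of polynomial
    size. Theorem~\ref{thm:sparse} holds for width-$d$ DNFs of any size. Label each term with the DNF it
    belongs to, let $\sat_R(y)$ contain from each DNF only the \emph{first} term (if any) that is
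    satisfied by $y$ and has all its variables in $R$, and define $p=p_{[m]}$. It is still true that
    $\sat_{[m]}(y)=I$ implies $\sat_R(y)=I$ for $R\supseteq V(I)$, and that $\sat_{[m]}(y)$ determines
    the output $x$ and has at most $|x|$ elements. Both proofs then apply as written.
\end{remark}

\subsection{Subpolynomial Weights}
\label{sec:subpoly}

For Item~\ref{item:subpoly} of Theorem~\ref{thm:main}, take $\tau=1/12$. Once $n\ge16$ and
$\log^{\epsilon}n\ge2$, both cases have $k\le\sqrt n$ and $d\le\frac1{12}\log n\le\frac16\log(n/k)$.
Theorem~\ref{thm:sparse}, with $D$ the $k$-slice, gives
\[
    \eta\ge1-(k/n)^{k/4}\ge1-n^{-k/8}.
\]

\subsection{Sublinear Weights}
\label{sec:sublinear}

For Item~\ref{item:sublinear}, take $\tau=1/6$. When $k\le n/4$ we have $\log\log(n/k)\ge1$, so the
hypothesis implies $d\le\frac16\log(n/k)$. The function $t\mapsto(n/t)^t$ is increasing on $[1,n/e]$, so
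$(n/k)^k\ge n$. Thus Theorem~\ref{thm:sparse} gives
\[
    \eta\ge1-(k/n)^{k/4}\ge1-n^{-1/4},
\]
which is at least $1-\epsilon$ for $n\ge\epsilon^{-4}$.

\subsection{Unions of Slices}
\label{sec:unions}

If $\max S=k$, then the support of $\bm{U}^n_S$ contains the $k$-slice and has no string of larger
weight. Taking it as $D$, the calculation of Section~\ref{sec:sublinear} is unchanged. If $\min S=n-k$,
negate the label of every leaf and replace $S$ by $\{n-s\mid s\in S\}$. This preserves the depth and
the distance, and puts us in the previous case. The proof of Theorem~\ref{thm:main} is complete.

\begin{thebibliography}{ALWZ21}

\bibitem[ALWZ21]{ALWZ21}
Ryan Alweiss, Shachar Lovett, Kewen Wu, and Jiapeng Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics} 194(3), 2021.

\bibitem[BCW21]{BCW21}
Tolson Bell, Suchakree Chueluecha, and Lutz Warnke.
Note on sunflowers.
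\emph{Discrete Mathematics} 344(7), 2021.

\bibitem[Czu15]{Czu15}
Artur Czumaj.
Random permutations using switching networks.
In \emph{STOC}, 2015.

\bibitem[FLRS23]{FLRS23}
Yuval Filmus, Itai Leigh, Artur Riazanov, and Dmitry Sokolov.
Sampling and certifying symmetric functions.
In \emph{APPROX/RANDOM}, 36:1--36:21, 2023. arXiv:2305.04363.

\bibitem[FM26]{FM26}
Yuval Filmus and Dor Minzer (communicators).
On the proof of Friedgut's DNF conjecture.
arXiv:2611.40054, 2026.

\bibitem[KOW24]{KOW24}
Daniel M. Kane, Anthony Ostuni, and Kewen Wu.
Locality bounds for sampling Hamming slices.
In \emph{STOC}, 2024. arXiv:2402.14278.

\bibitem[KOW25]{KOW25}
Daniel M. Kane, Anthony Ostuni, and Kewen Wu.
Locally sampleable uniform symmetric distributions.
In \emph{STOC}, 2025. arXiv:2411.08183.

\bibitem[LW49]{LW49}
Lynn H. Loomis and Hassler Whitney.
An inequality related to the isoperimetric inequality.
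\emph{Bulletin of the American Mathematical Society} 55, 1949.

\bibitem[LWZ20]{LWZ20}
Shachar Lovett, Kewen Wu, and Jiapeng Zhang.
Decision list compression by mild random restrictions.
In \emph{STOC}, 2020. arXiv:1909.10658.

\bibitem[Rao20]{Rao20}
Anup Rao.
Coding for sunflowers.
\emph{Discrete Analysis} 2020:2.

\bibitem[Vio12]{Vio12}
Emanuele Viola.
The complexity of distributions.
\emph{SIAM Journal on Computing} 41(1), 2012.

\bibitem[Vio23]{Vio23}
Emanuele Viola.
New sampling lower bounds via the separator.
In \emph{CCC}, 2023. Extended version: ECCC TR21-073.

\end{thebibliography}

\end{document}
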